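\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\T{\mathbb T}
\newcommand\E{\mathsf E}
\newcommand\bk{\mathbf k}
\newcommand\bl{\mathbf l}
\newcommand\ii{\mathrm i}
\DeclareMathOperator{\dist}{dist}

\title{Kolmogorov widths of Besov and Sobolev classes of critical and small smoothness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
We determine the orders of the Kolmogorov widths in $L_q(\T^d)$, $2<q<\infty$,
of the Besov classes $B^r_{p,\theta}$ of mixed smoothness for all $d\ge1$,
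$1\le p<q$, $1\le\theta\le\infty$ and $r>1/p-1/q$. The critical smoothness
$r=\min(\frac1p,\frac{1/p-1/q}{1-2/q})$ is included. For this $r$ and $d=1$ the answer is
$$
d_n(B^r_{p,\theta},L_q)\asymp
\Bigl(\frac{\log n}{n}\Bigr)^{\min(r,\frac12)}(\log n)^{(\frac1{\max(p,2)}-\frac1\theta)_+};
$$
the case $p=d=1$ is a theorem of Yu.V.~Malykhin. Below the critical smoothness a
power of $\log\log n$ appears for $d\ge2$ and one value of $\theta$. We also settle
the critical case for Lizorkin--Triebel and Sobolev classes, both mixed and isotropic.
\end{abstract}

\section{Introduction}

For a subset $K$ of a normed space $X$, the Kolmogorov width
$$
d_n(K,X):=\inf_{\dim V\le n}\,\sup_{f\in K}\,\inf_{v\in V}\|f-v\|_X
$$
measures how well $K$ can be approximated by linear subspaces $V\subset X$.
Throughout the paper $X=L_q$, $2<q<\infty$, and $K$ is a class of functions of
smoothness $r>1/p-1/q$ in $L_p$, where $1\le p<q$.

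B.S.~Kashin~\cite{Kas81} and E.D.~Kulanin~\cite{Kul} discovered that the formula for
the exponent of $n$ in $d_n(W^r_p[0,1],L_q)$ changes at the \emph{critical smoothness}
$$
r_*:=\begin{cases}
1/p,& 1\le p\le2,\\[2pt]
\dfrac{1/p-1/q}{1-2/q},& 2\le p<q.
\end{cases}
$$
The order is $n^{-r+(1/p-1/2)_+}$ for $r>r_*$ and $n^{-\frac q2(r-1/p+1/q)}$ for $r<r_*$
(``small smoothness''); see also~\cite{Vyb}. At $r=r_*$ about $\log n$ dyadic scales
are equally hard to approximate, and the classical estimates leave a logarithmic gap.
For $p=1$ this gap was narrowed in~\cite{KMR} and then closed by
Yu.V.~Malykhin, first for Besov classes~\cite{Mal21} and later for the Sobolev
class~\cite{Mal25}:
\begin{equation}\label{malykhin}
\begin{aligned}
d_n(B^1_{1,\theta}[0,1],L_q)&\asymp n^{-1/2}(\log n)^{\max(\frac12,1-\frac1\theta)},\\
d_n(W^1_1[0,1],L_q)&\asymp n^{-1/2}\log n.
\end{aligned}
\end{equation}
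The paper~\cite{Mal21} proposes Lizorkin--Triebel classes and functions of several
variables as further problems. We treat both, for every $p<q$.

We use the standard definitions of classes of mixed smoothness,
see~\cite{DTU}, Chapter~3, and~\cite{BU}, \S3. The torus $\T^d$ carries the normalized
measure. Fix an even $\eta\in C^\infty(\R)$ with $\eta(t)=1$ for $|t|\le1$ and $\eta(t)=0$ for
$|t|\ge3/2$. Put $\eta_0=\eta$ and $\eta_k(t)=\eta(2^{-k}t)-\eta(2^{1-k}t)$, $k\ge1$. For
$\bk\in\Z_+^d$ let $|\bk|=k_1+\ldots+k_d$, and let $A_\bk$ be the Fourier multiplier with
symbol $\prod_i\eta_{k_i}(\xi_i)$. We call $f_\bk:=A_\bk f$ a \emph{block} of $f$; the blocks with
$|\bk|=j$ form the $j$-th \emph{layer}. The Besov class $B^r_{p,\theta}$ and the
Lizorkin--Triebel class $F^r_{p,\theta}$ are the unit balls of the spaces with norms
$$
\|f\|_{\mathcal B^r_{p,\theta}}=\bigl\|(2^{r|\bk|}\|f_\bk\|_p)_\bk\bigr\|_{\ell_\theta},\qquad
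\|f\|_{\mathcal F^r_{p,\theta}}=\bigl\|\,\|(2^{r|\bk|}f_\bk)_\bk\|_{\ell_\theta}\bigr\|_p.
$$
The Sobolev class $W^r_p$ consists of the functions $f$ with
\begin{equation}\label{sobolev}
\widehat f(\xi)=\widehat\varphi(\xi)\prod_{i\colon\xi_i\ne0}(\ii\xi_i)^{-r},\qquad\|\varphi\|_p\le1.
\end{equation}
For $1<p<\infty$ it coincides with $F^r_{p,2}$ up to constant factors, and
$W^r_1\subset CB^r_{1,\infty}$. For $d=1$ all these are the usual periodic classes.

\begin{remark}
Our functions are complex-valued. Taking real and imaginary parts at most doubles the
dimension, so the orders for real classes are the same. Logarithms are to base $2$, and $n\ge2$.
The constants in $\ll$, $\gg$, $\asymp$ may depend on $d,p,q,r,\theta$.
\end{remark}

Define $\mu$, $\sigma$ and $\Lambda$ by
$$
\mu:=q\Bigl(r-\frac1p+\frac1q\Bigr),\qquad
\frac1\sigma:=\frac\mu2+\frac{1-\mu}q,\qquad \Lambda:=\log^{d-1}n.
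$$
If $r=r_*$, then $\mu/2=\min(r,1/2)$ and $\sigma=\max(p,2)$. If $r<r_*$, then $0<\mu<1$ and
$\max(p,2)<\sigma<q$.

\begin{theorem}\label{th_besov}
Let $d\ge1$, $2<q<\infty$, $1\le p<q$, $1\le\theta\le\infty$ and $r>1/p-1/q$.
\begin{itemize}
\item[(a)] If $r=r_*$, then
$$
d_n(B^r_{p,\theta},L_q)\asymp\Bigl(\frac{\log^d n}{n}\Bigr)^{\mu/2}
\Lambda^{(\frac12-\frac1\theta)_+}(\log n)^{(\frac1\sigma-\frac1\theta)_+}.
$$
\item[(b)] If $r<r_*$, then
$$
d_n(B^r_{p,\theta},L_q)\asymp\Bigl(\frac\Lambda n\Bigr)^{\mu/2}\cdot
\begin{cases}
1,&\theta<\sigma,\\
(\log2\Lambda)^{\mu/2},&\theta=\sigma,\\
\Lambda^{1/\sigma-1/\theta},&\theta>\sigma.
\end{cases}
$$
\item[(c)] If $r>r_*$, then
$d_n(B^r_{p,\theta},L_q)\asymp(\Lambda/n)^{r-(\frac1p-\frac12)_+}\Lambda^{(\frac12-\frac1\theta)_+}$.
\end{itemize}
\end{theorem}

For $d\ge2$ the middle line of (b) contains a power of $\log\log n$.

\begin{theorem}\label{th_sobolev}
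Let the parameters be as in Theorem~\ref{th_besov}. If $r=r_*$, then
$$
d_n(F^r_{p,\theta},L_q)\asymp\Bigl(\frac{\log^d n}{n}\Bigr)^{\mu/2}\cdot
\begin{cases}
1,&p<2,\\
(\log n)^{d(\frac12-\frac1\theta)_+},&p=2,\\
(\log n)^{(d-1)(\frac12-\frac1\theta)_+},&p>2.
\end{cases}
$$
In particular, $d_n(W^{r_*}_p,L_q)\asymp(n^{-1}\log^dn)^{\min(r_*,1/2)}$ for $1<p<q$.
If $r<r_*$, then $d_n(F^r_{p,\theta},L_q)\asymp(\Lambda/n)^{\mu/2}$.

For $p=1$ and $r\le1$ we have $d_n(W^r_1,L_q)\asymp d_n(B^r_{1,\infty},L_q)$. In particular,
$$
d_n(W^1_1,L_q(\T^d))\asymp n^{-1/2}\log^dn.
$$
\end{theorem}

The proof also gives the critical case of the classical Sobolev embeddings.

\begin{corollary}
Let $\Omega\subset\R^d$ be a bounded Lipschitz domain and $r=r_*$. For the unit balls of the usual
isotropic spaces on $\Omega$ we have, with constants depending also on $\Omega$,
\begin{align*}
d_n(B^{dr}_{p,\theta}(\Omega),L_q(\Omega))&\asymp
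\Bigl(\frac{\log n}n\Bigr)^{\min(r,\frac12)}(\log n)^{(\frac1{\max(p,2)}-\frac1\theta)_+},\\
d_n(F^{dr}_{p,\theta}(\Omega),L_q(\Omega))&\asymp
\Bigl(\frac{\log n}n\Bigr)^{\min(r,\frac12)}\cdot
\begin{cases}1,&p\ne2,\\(\log n)^{(\frac12-\frac1\theta)_+},&p=2,\end{cases}\\
d_n(W^{dr}_p(\Omega),L_q(\Omega))&\asymp\Bigl(\frac{\log n}n\Bigr)^{\min(r,\frac12)}
\qquad\mbox{unless $p=d=1$}.
\end{align*}
\end{corollary}

For example, the widths of $W^1_2$ on a planar domain have order $(\log n/n)^{1/2}$ in every
$L_q$, $2<q<\infty$. Those of $W^1_3$ in $L_6$ on a domain in $\R^4$ have order $(\log n/n)^{1/4}$.

We compare these statements with earlier work. Part (c) of Theorem~\ref{th_besov} is the
familiar order for large smoothness (E.M.~Galeev~\cite{Gal01}, A.S.~Romanyuk~\cite{Rom06},
V.N.~Temlyakov; see~\cite{DTU}, \S4.3). It is included only to make the list complete.
For $d=1$ and $p\le2$, the lower bound in (a) follows from~(\ref{malykhin}) by an embedding.
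For $p>2$ it does not, even in one variable. Multivariate estimates for small and critical smoothness go back to
Galeev~\cite{Gal90} and Romanyuk~\cite{Rom94}. They may overlap with our results for $r<r_*$ away from the
threshold $\theta=\sigma$, and with some of our upper bounds; we claim no priority there.
Recently A.A.~Vasil'eva~\cite{Vas} found the widths of mixed Besov classes in a Besov norm
instead of $L_q$, under conditions that exclude both the critical smoothness and the threshold
value of $\theta$. F.~Guo~\cite{Guo} found the critical logarithm for the approximation numbers of
embeddings between isotropic Besov spaces. To our knowledge, the sharp orders are new for
$r=r_*$ when $p>2$ or $d\ge2$, and for $r<r_*$, $\theta=\sigma$, $d\ge2$.

All our lower bounds come from a single inequality. As usual, $1/q+1/q'=1$.

\begin{theorem}\label{th_trace}
Let $2\le q<\infty$ and let $K\subset L_q(\T^d)$ be invariant under translations. Consider a finite
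family of functions $f_\alpha\in K$, trigonometric polynomials $g_\alpha$ and numbers $n_\alpha>0$ such that
\begin{itemize}
\item[1)] $\sum_\alpha|\widehat g_\alpha(\xi)|^2\le1$ for all $\xi\in\Z^d$;
\item[2)] $\sum_\alpha n_\alpha\ge n$.
\end{itemize}
Let $\Pi$ be the orthogonal projector onto the span of the harmonics that occur in the $g_\alpha$. Then
$$
d_n(K,L_q)\ge\min_\alpha
\frac{|\langle f_\alpha,g_\alpha\rangle|-\sqrt{n_\alpha}\,\|\Pi f_\alpha\|_2}{\|g_\alpha\|_{q'}+\sqrt{n_\alpha}}.
$$
\end{theorem}

For one pair $(f,g)$ this is a translation-invariant form of the duality and averaging argument
of~\cite{Mal25}, which in turn follows E.D.~Gluskin~\cite{Glu}. We let many
pairs share the dimension $n$, and we concentrate the test functions to a different degree in
different layers. The upper bounds combine a known estimate for ellipsoids with truncation, as in real
interpolation; the work lies in choosing the truncation levels.

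\section{Proofs}

We begin with Theorem~\ref{th_trace}, then prepare the tools for the upper bounds, and finally
prove Theorems~\ref{th_besov} and~\ref{th_sobolev} together.

\begin{proof}[Proof of Theorem~\ref{th_trace}]
Suppose that $V\subset L_q\subset L_2$, $\dim V\le n$, and every element of $K$ is within $\rho$ of $V$
in $L_q$. Let $P$ be the orthogonal projector onto $\Pi V$, and let $e_\xi(x)=e^{\ii\xi\cdot x}$.
By Parseval's identity in $t$ and conditions 1), 2),
\begin{multline*}
\sum_\alpha\int_{\T^d}\|P[g_\alpha(\cdot-t)]\|_2^2\,dt
=\sum_\alpha\sum_\xi|\widehat g_\alpha(\xi)|^2\|Pe_\xi\|_2^2\\
\le\sum_\xi\|Pe_\xi\|_2^2=\dim\Pi V\le\sum_\alpha n_\alpha.
\end{multline*}
So there are $\alpha$ and $t$ such that $g:=g_\alpha(\cdot-t)$ satisfies $\|Pg\|_2^2\le n_\alpha$.
Let $f:=f_\alpha(\cdot-t)\in K$ and take $v\in V$ with $\|f-v\|_q\le\rho$. We have
$\langle v,g\rangle=\langle\Pi v,g\rangle=\langle\Pi v,Pg\rangle$. Since $q\ge2$, we also have
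$\|\Pi v\|_2\le\|\Pi f\|_2+\rho$. Therefore
$$
|\langle f,g\rangle|\le|\langle f-v,g\rangle|+|\langle v,g\rangle|
\le\rho\|g\|_{q'}+\sqrt{n_\alpha}\,(\|\Pi f\|_2+\rho).
$$
Neither end of this chain depends on $t$. Solving for $\rho$ gives the claim.
\end{proof}

We need two groups of known facts. Let $\delta_\bk$ be the orthogonal projector onto the
harmonics with $\lfloor2^{k_i-1}\rfloor\le|\xi_i|<2^{k_i}$, $i=1,\ldots,d$.

\begin{theoremA}[See~\cite{DTU}, Chapters 2, 3; \cite{BU}, \S3; \cite{HV}]
For $1<u<\infty$ we have $\|f\|_u\asymp\|(\sum_\bk|\delta_\bk f|^2)^{1/2}\|_u$.
If $1\le p<u<\infty$ and $s=r-1/p+1/u$, then
$\|f_\bk\|_u\ll2^{|\bk|(1/p-1/u)}\|f_\bk\|_p$ and
\begin{equation}\label{emb}
\mathcal B^r_{p,\theta}\hookrightarrow\mathcal B^s_{u,\theta},\qquad
\mathcal F^r_{p,\theta}\hookrightarrow\mathcal B^s_{u,p},\qquad
\mathcal B^{1/p-1/u}_{p,u}\hookrightarrow L_u.
\end{equation}
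\end{theoremA}

These are the Littlewood--Paley theorem, Nikolskii's inequality, and the embeddings of
Jawerth--Franke type (the last one is due to Temlyakov). Note that replacing $(r,p)$ by $(s,u)$
does not change $\mu$ and $\sigma$.

\begin{theoremB}[A.~Pajor, N.~Tomczak-Jaegermann~\cite{PT}; see also~\cite{Pis}, Chapter 5]
Let $T$ be a linear operator from $\ell_2^N$ to a real normed space $X$, let $B_2^N$ be the Euclidean unit ball,
and let $\mathsf g$ be a standard Gaussian vector in $\R^N$. Then
$d_n(TB_2^N,X)\le Cn^{-1/2}\,\E\|T\mathsf g\|_X$ for all $n\ge1$, with an absolute constant $C$.
\end{theoremB}

Put $Q_\bk:=\sum_{\mathbf e\in\{0,1\}^d}\delta_{\bk+\mathbf e}$. This is an orthogonal projector of rank
$3^d2^{|\bk|}$, and $Q_\bk f_\bk=f_\bk$. For any finite family of functions $h_\bk$ we have
\begin{align}
\Bigl\|\sum Q_\bk h_\bk\Bigr\|_q&\ll\Bigl\|\Bigl(\sum|h_\bk|^2\Bigr)^{1/2}\Bigr\|_q,\label{syn1}\\
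\Bigl\|\sum Q_\bk h_\bk\Bigr\|_q&\ll\Bigl(\sum\bigl(2^{|\bk|(1/u-1/q)}\|h_\bk\|_u\bigr)^q\Bigr)^{1/q},
\quad1<u<q.\label{syn2}
\end{align}
Indeed, (\ref{syn1}) is dual to the Littlewood--Paley inequality in $L_{q'}$. The bound~(\ref{syn2})
follows from the last embedding in~(\ref{emb}), because the operators $A_\bl Q_\bk$ are uniformly bounded
in $L_u$ and vanish unless $\max_i|l_i-k_i|\le1$. Below, $\dist$ is the distance in $L_q$.

\begin{lemma}\label{lem_ell}
Let $S\subset\Z_+^d$ be finite, $w_\bk>0$ and $\sum_{\bk\in S}w_\bk\le U$. For each $n\ge1$ there is a
subspace $V$, $\dim V\le n$, such that for all $h_\bk\in L_2$
$$
\dist\Bigl(\sum_{\bk\in S}Q_\bk h_\bk,V\Bigr)\ll
\Bigl(\frac Un\Bigr)^{1/2}\Bigl(\sum_{\bk\in S}\frac{2^{|\bk|}\|h_\bk\|_2^2}{w_\bk}\Bigr)^{1/2}.
$$
\end{lemma}

\begin{proof}
Regard the external direct sum $\bigoplus_{\bk\in S}Q_\bk L_2$ as a real Euclidean space, and let
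$T(y_\bk)_\bk=\sum(2^{-|\bk|}w_\bk)^{1/2}y_\bk\in L_q$. For each $x$ the value $T\mathsf g(x)$ is a centered complex
Gaussian variable with $\E|T\mathsf g(x)|^2=2\cdot3^d\sum w_\bk$. Hence
$\E\|T\mathsf g\|_q\le(\int\E|T\mathsf g(x)|^q\,dx)^{1/q}\ll U^{1/2}$. Let $V$ be the complex span of the
subspace given by Theorem B, and take $y_\bk=(2^{|\bk|}/w_\bk)^{1/2}Q_\bk h_\bk$.
\end{proof}

The next lemma handles the critical smoothness. For $p>2$ the layers enter it only through a
pointwise maximum.

\begin{lemma}\label{lem_crit}
Let $2\le p<q$, let $J\subset\Z_+$ be finite, and let $U$ be the number of $\bk$ with $|\bk|\in J$.
For each $n\ge1$ there is a subspace $V$, $\dim V\le n$, such that for all $f$
$$
\dist\Bigl(\sum_{|\bk|\in J}f_\bk,V\Bigr)\ll(U/n)^{r_*}\|G\|_p,
$$
where
$$
G_j:=2^{r_*j}\Bigl(\sum_{|\bk|=j}|f_\bk|^2\Bigr)^{1/2},\qquad
G:=\begin{cases}(\sum_{j\in J}G_j^2)^{1/2},&p=2,\\ \max_{j\in J}G_j,&p>2.\end{cases}
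$$
\end{lemma}

\begin{proof}
Take $V$ from Lemma~\ref{lem_ell} with $w_\bk=1$. For $p=2$ we have $r_*=1/2$, and it suffices to put $h_\bk=f_\bk$.

Let $p>2$ and $\|G\|_p=1$. The number $\beta:=q/(p(q-2))$ satisfies
$$
1-2r_*=\beta(p-2)>0,\qquad r_*=\beta(1-p/q)>0.
$$
Put $\tau:=(U/n)^\beta$ and write $f_\bk=f'_\bk+f''_\bk$, where
$f'_\bk:=f_\bk\cdot\mathbf 1\{G>\tau2^{\beta|\bk|}\}$. At every point where $G>0$, summation of geometric
progressions gives
\begin{align*}
\sum_{|\bk|\in J}2^{|\bk|}|f'_\bk|^2&\le G^2\sum_{j\colon2^{\beta j}<G/\tau}2^{(1-2r_*)j}\ll\tau^{2-p}G^p,\\
\Bigl(\sum_{|\bk|\in J}|f''_\bk|^2\Bigr)^{1/2}&\le
G\Bigl(\sum_{j\colon2^{\beta j}\ge G/\tau}2^{-2r_*j}\Bigr)^{1/2}\ll\tau^{1-p/q}G^{p/q}.
\end{align*}
Where $G=0$, both left-hand sides vanish. Now $\sum f_\bk=\sum Q_\bk f'_\bk+\sum Q_\bk f''_\bk$. We apply
Lemma~\ref{lem_ell} to the first sum and~(\ref{syn1}) to the second. The distance is
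$\ll(U/n)^{1/2}\tau^{1-p/2}+\tau^{1-p/q}=2(U/n)^{r_*}$.
\end{proof}

For small smoothness we truncate each block separately.

\begin{lemma}\label{lem_split}
Let $2<p<u<\infty$ and $1/p=\kappa/2+(1-\kappa)/u$. Fix $\bk$ and write $[h]_v:=2^{|\bk|/v}\|h\|_v$.
For every $t>0$ there is a decomposition $f_\bk=f'_\bk+f''_\bk$ with
$$
[f'_\bk]_2\le t^{-1}\min(t,1)^\kappa[f_\bk]_p,\qquad[f''_\bk]_u\ll\min(t,1)^\kappa[f_\bk]_p.
$$
\end{lemma}

\begin{proof}
For $t\ge1$ take $f'_\bk=0$ and use Nikolskii's inequality. Let $t<1$ and $[f_\bk]_p=1$. Define $\tau$ by
$\tau^{p(1/2-1/u)}=t$ and put $f'_\bk:=f_\bk\cdot\mathbf 1\{|f_\bk|>\tau\}$. Since $[\,\cdot\,]_v$ is the $L_v$ norm
for the measure $2^{|\bk|}dx$, we get $[f'_\bk]_2\le\tau^{1-p/2}=t^{\kappa-1}$ and
$[f''_\bk]_u\le\tau^{1-p/u}=t^\kappa$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{th_besov} and~\ref{th_sobolev}]
The widths are finite and monotone in $n$, so we may assume that $n$ is large. We write $d_n$ for the width under
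consideration and put
$$
m:=\log n,\qquad M:=\Lambda m=\log^dn,\qquad\varepsilon:=\frac{q-2}{12q}.
$$
Note that $1+2\varepsilon<q/2$ and $1/p-r=(1-\mu)/q$.

\medskip
\textbf{Test polynomials.}
For $k\ge3$ let $I_k:=\{\xi\in\Z\colon3\cdot2^{k-2}\le\xi<2^k\}$. On this set $\eta_k=1$ and all other $\eta_l$
vanish. Hence a polynomial with spectrum in $I_\bk:=\prod_iI_{k_i}$ is fixed by $A_\bk$ and $\delta_\bk$, and is
annihilated by $A_\bl$ and $\delta_\bl$ for $\bl\ne\bk$. We use two kinds of such polynomials.

Let $\mathcal K_N(x)=\sum_{|\xi|<N}(1-|\xi|/N)e^{\ii\xi x}$ be the Fej\'er kernel, and put
$$
\phi_\bk(x):=\prod_{i=1}^de^{7\ii N_ix_i}\mathcal K_{N_i}(x_i),\qquad N_i=2^{k_i-3}.
$$
Then $0\le\widehat\phi_\bk\le1$, $\|\phi_\bk\|_2^2\asymp2^{|\bk|}$ and $\|\phi_\bk\|_u\le2^{|\bk|(1-1/u)}$ for
$1\le u\le\infty$.

Let $D_\nu(x)=\sum_{0\le\xi<2^\nu}e^{\ii\xi x}$, and let $R_l(x)=\sum_{0\le\xi<2^l}\pm e^{\ii\xi x}$ be the
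Rudin--Shapiro polynomial, for which $|R_l|\le2^{(l+1)/2}$. For an integer $0\le\nu\le\min_ik_i-2$ put
$$
\psi_{\bk,\nu}(x):=\prod_{i=1}^de^{3\ii\,2^{k_i-2}x_i}D_\nu(x_i)R_{k_i-2-\nu}(2^\nu x_i).
$$
Its Fourier coefficients are $\pm1$ on $I_\bk$ and zero elsewhere, so $\|\psi_{\bk,\nu}\|_2^2=2^{|\bk|}$.
With $\Delta_\nu(x):=2^{-d\nu/2}\prod_i|D_\nu(x_i)|$ we have
\begin{equation}\label{major}
|\psi_{\bk,\nu}|\le2^{|\bk|/2}\Delta_\nu,\qquad\|\Delta_\nu\|_u\ll2^{d\nu(1/2-1/u)},\quad1<u<\infty.
\end{equation}

The indices will be taken from the sets
$$
\Gamma_j:=\{\bk\colon|\bk|=j,\ \min_ik_i\ge m/(2d)\},\qquad3m/4\le j\le qm.
$$
Clearly, $|\Gamma_j|\asymp\Lambda$. Let $J_0:=\Z\cap[(1+\varepsilon)m,(1+2\varepsilon)m]$ and
$\Gamma:=\bigcup_{j\in J_0}\Gamma_j$. Then $|J_0|\asymp m$ and $|\Gamma|\asymp M$.

For $r\le r_*$ we apply Theorem~\ref{th_trace} to a class $K$ in the following way. We choose pairwise disjoint
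sets $S$ of indices with $|\bk|\ge(1+\varepsilon)m$, and for each $S$ a number $n_S$ and functions
$$
g_S=\sum_{\bk\in S}g_\bk,\qquad f_S=\sum_{\bk\in S}c_\bk g_\bk\in CK,
$$
where $c_\bk>0$ and each $g_\bk$ is $\phi_\bk$ or some $\psi_{\bk,\nu}$. We require that
\begin{equation}\label{require}
0<n_S\le2n,\qquad\sum_Sn_S\ge n,\qquad\|g_S\|_{q'}\ll\sqrt{n_S}.
\end{equation}
Condition 1) holds because the spectra are disjoint. Moreover,
\begin{equation}\label{gap}
\langle f_S,g_S\rangle=\sum_{\bk\in S}c_\bk\|g_\bk\|_2^2\ge\|f_S\|_2\min_{\bk\in S}\|g_\bk\|_2
\gg n^{(1+\varepsilon)/2}\|f_S\|_2.
\end{equation}
So the subtracted term in Theorem~\ref{th_trace} is negligible, and
\begin{equation}\label{low}
d_n(K,L_q)\gg\min_S\frac{\langle f_S,g_S\rangle}{\sqrt{n_S}}.
\end{equation}
If $|S|=1$, the Besov and Lizorkin--Triebel norms of $f_S$ coincide. Bounds obtained from one-point sets
therefore hold for both scales.

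\medskip
\textbf{Lower bound.}

\emph{1. The case $r=r_*$, $p\le2$.} For any $r$ and $p$ the functions
\begin{equation}\label{spikes}
g_S=\sum_{\bk\in S}\phi_\bk,\qquad f_S=|S|^{-1/\theta}\sum_{\bk\in S}2^{-|\bk|(r+1-1/p)}\phi_\bk
\end{equation}
satisfy $f_S\in B^r_{p,\theta}$ and
$\langle f_S,g_S\rangle\asymp|S|^{-1/\theta}\sum_{\bk\in S}2^{|\bk|(1-\mu)/q}$.
In the present case $\mu=1$, so $\langle f_S,g_S\rangle\asymp|S|^{1-1/\theta}$. For any $S\subset\Gamma$ we have
$\|g_S\|_{q'}\ll Mn^{(1+2\varepsilon)/q}\ll\sqrt{n/M}$.
Taking all one-point subsets of $\Gamma$, with $n_S=n/|\Gamma|$, we get $d_n\gg\sqrt{M/n}$ from~(\ref{low}).
Taking the single set $S=\Gamma$, with $n_S=n$, we get $d_n\gg M^{1-1/\theta}n^{-1/2}$.

This gives all the required bounds except the one for $F^{1/2}_{2,\theta}$, $\theta>2$. For that class take
$S=\Gamma$, $n_S=n$, $\nu=\lfloor m/(4d)\rfloor$ and
$$
g_S=\sum_{\bk\in\Gamma}\psi_{\bk,\nu},\qquad f_S=|\Gamma|^{-1/\theta}\sum_{\bk\in\Gamma}2^{-|\bk|}\psi_{\bk,\nu}.
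$$
By~(\ref{major}), $\|f_S\|_{\mathcal F^{1/2}_{2,\theta}}\le\|\Delta_\nu\|_2=1$ and
$$
\|g_S\|_{q'}\ll Mn^{1/2+\varepsilon-(1/2-1/q)/4}=Mn^{1/2-\varepsilon/2}\ll\sqrt n.
$$
As $\langle f_S,g_S\rangle=|\Gamma|^{1-1/\theta}$, we obtain $d_n\gg M^{1-1/\theta}n^{-1/2}$ again.

\smallskip
\emph{2. The case $r=r_*$, $p>2$.} Here $r=\mu/2$ and $1/2-1/p=(1-\mu)(1/2-1/q)$. Let $H>0$ be a parameter with
$n^{1-\varepsilon}\le H^2\le n$. For $j\in J_0$ let $\nu_j$ be the integer part of the solution $\nu$ of
$$
2^{j/2}\,2^{-d\nu(1/2-1/q)}=H.
$$
Since $0\le j-\log H^2\le3\varepsilon m$, we have $0\le\nu_j\le m/(4d)$. So $\psi_\bk:=\psi_{\bk,\nu_j}$ is defined for
all $\bk\in\Gamma_j$. These polynomials have the common majorant $E_j:=2^{j/2}\Delta_{\nu_j}$, and
by~(\ref{major})
$$
\|E_j\|_{q'}\ll H,\qquad\|E_j\|_p\ll2^{j/2}(2^{j/2}/H)^{1-\mu}=2^{j(1-r)}H^{\mu-1}.
$$
For $S\subset\Gamma$ put
$$
g_S=\sum_{\bk\in S}\psi_\bk,\qquad f_S=|S|^{-1/\theta}H^{1-\mu}\sum_{\bk\in S}2^{-|\bk|}\psi_\bk.
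$$
Then $f_S\in CB^r_{p,\theta}$ and $\langle f_S,g_S\rangle=|S|^{1-1/\theta}H^{1-\mu}$. If $S$ lies in one layer, the common
majorant shows that $f_S\in CF^r_{p,\theta}$ as well. By the Littlewood--Paley theorem and the inequality $q'<2$,
$$
\|g_S\|_{q'}\ll\Bigl\|\Bigl(\sum_j|S\cap\Gamma_j|E_j^2\Bigr)^{1/2}\Bigr\|_{q'}
\ll H\Bigl(\sum_j|S\cap\Gamma_j|^{q'/2}\Bigr)^{1/q'}.
$$
The right-hand side is of order $H$ for a point, $H\Lambda^{1/2}$ for $S=\Gamma_j$, and $H\Lambda^{1/2}m^{1/q'}$ for $S=\Gamma$.
Hence each row of the following table satisfies~(\ref{require}); the last column is the bound~(\ref{low}).
$$
\renewcommand\arraystretch{1.35}
\begin{array}{l|l|l|l}
\mbox{sets $S$}&n_S&H&d_n\gg\\\hline
\{\bk\},\ \bk\in\Gamma&n/|\Gamma|&\sqrt{n/M}&(M/n)^{\mu/2}\\
\Gamma_j,\ j\in J_0&n/|J_0|&\sqrt{n/M}&(M/n)^{\mu/2}\Lambda^{\frac12-\frac1\theta}\\
\Gamma&n&\sqrt{n/M}\,m^{\frac1q-\frac12}&(M/n)^{\mu/2}\Lambda^{\frac12-\frac1\theta}m^{\frac1p-\frac1\theta}
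\end{array}
$$
The rows give the lower bound of Theorem~\ref{th_besov}(a) for $\theta\le2$, $2\le\theta\le p$ and $\theta\ge p$, respectively.
The first two rows give the lower bound for $F^r_{p,\theta}$.

\smallskip
\emph{3. The case $r<r_*$.} We return to the functions~(\ref{spikes}). The hardest layer now depends on the number
of active blocks. Let $l>0$, and suppose that
\begin{equation}\label{layer}
S\subset\Gamma_j,\qquad|S|=b,\qquad n_S=bl,\qquad2^{j/q}\asymp l^{1/2}b^{1/q-1/2}.
\end{equation}
The embedding $\mathcal B^{1/q}_{1,q'}\hookrightarrow L_{q'}$ gives $\|g_S\|_{q'}\ll b^{1/q'}2^{j/q}\asymp\sqrt{n_S}$. Also,
\begin{equation}\label{ratio}
\frac{\langle f_S,g_S\rangle}{\sqrt{n_S}}\asymp\frac{b^{1-1/\theta}2^{j(1-\mu)/q}}{b^{1/q'}2^{j/q}}
\asymp l^{-\mu/2}b^{1/\sigma-1/\theta}.
\end{equation}
Let $\Lambda_0:=\min_j|\Gamma_j|\asymp\Lambda$. Put
$$
b_v:=\lfloor2^{2v/(q-2)}\rfloor,\qquad j_v:=\lfloor\tfrac q2\log l\rfloor-v,\qquad v=0,1,\ldots,v_0,
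$$
where $v_0$ is the largest integer with $b_{v_0}\le\Lambda_0$. Then $b_0=1$, $b_{v_0}\asymp\Lambda$ and
$v_0+1\asymp\log2\Lambda$. In $\Gamma_{j_v}$ choose $\lfloor\Lambda_0/b_v\rfloor$ disjoint sets of size $b_v$, and call them the
$v$-th family. These sets satisfy~(\ref{layer}), and their numbers $n_S$ add up to at least $l\Lambda_0/2$.
We use:
\begin{itemize}
\item for $\theta<\sigma$, and for all classes $F^r_{p,\theta}$, the family $v=0$ with $l=2n/\Lambda_0$;
\item for $\theta>\sigma$, the family $v=v_0$ with $l=2n/\Lambda_0$;
\item for $\theta=\sigma$, all the families together, with $l=2n/(\Lambda_0(v_0+1))$.
\end{itemize}
In each case $j_v=(q/2+o(1))m\in[(1+\varepsilon)m,qm]$. Different families lie in different layers,
and~(\ref{require}) holds. Now~(\ref{low}) and~(\ref{ratio}) give the required bounds.

\smallskip
\emph{4. The class $W^r_1$, $r\le1$.} For $p=1$, $\theta=\infty$ we used either the single set $\Gamma$ or a bounded number
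of sets of equal size in one layer. Keep these $g_S$ and $n_S$, and replace every $f_S$ by the function
$f\in W^r_1$ given by~(\ref{sobolev}) with $\varphi(x)=\prod_i\mathcal K_N(x_i)$. If $N$ is large enough, then
$e^{\pi\ii rd/2}\widehat f(\xi)$ is positive and of order $2^{-r|\bk|}$ on each $I_\bk$ involved. Since $\widehat g_S\ge0$,
$$
|\langle f,g_S\rangle|\asymp\langle f_S,g_S\rangle,\qquad\|\Pi f\|_2\ll\|f_S\|_2.
$$
In view of~(\ref{gap}), Theorem~\ref{th_trace} gives the same lower bound as for $B^r_{1,\infty}$.

\smallskip
\emph{5. The case $r>r_*$.} Let $s=r-(1/p-1/2)_+$ and $j=\lceil\log(Cn/\Lambda)\rceil$. Take $g_\bk=\phi_\bk$ if $p\le2$ and
$g_\bk=\psi_{\bk,0}$ if $p>2$. For $S\subset\Gamma_j$ we have $f_S:=|S|^{-1/\theta}2^{-j(s+1/2)}g_S\in B^r_{p,\theta}$.
Use either all one-point subsets of $\Gamma_j$ or $S=\Gamma_j$, with $n_S=n|S|/|\Gamma_j|$. If $C$ is large, then
$\|g_S\|_2\ge2\sqrt{n_S}$. Since $\|g_S\|_{q'}\le\|g_S\|_2$, Theorem~\ref{th_trace} gives
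$d_n\ge\frac13\min_S\|f_S\|_2\asymp|S|^{1/2-1/\theta}(\Lambda/n)^s$, where $|S|=1$ or $|S|\asymp\Lambda$.

\medskip
\textbf{Upper bound.}
All our classes lie in $CB^r_{p,\infty}$; in particular, $W^r_1$ needs no separate argument. By Nikolskii's
inequality $\|f_\bk\|_q\ll2^{-\mu|\bk|/q}$. So for a large constant $C_1$ the layers $j>C_1m$ contribute
$\ll n^{-r-1}$, and we discard them. From now on $j\in J:=\Z\cap[0,C_1m]$. Each of these layers has $\ll\Lambda$
blocks, and there are $\ll M$ blocks in all. Put $a_\bk:=2^{r|\bk|}\|f_\bk\|_p$.

\smallskip
\emph{1. The case $r=r_*$.} If $p<2$, we embed $\mathcal B^r_{p,\theta}$ in $\mathcal B^{1/2}_{2,\theta}$ and
$\mathcal F^r_{p,\theta}$ in $\mathcal B^{1/2}_{2,p}$ by~(\ref{emb}). So it is enough to consider $p\ge2$, when $\sigma=p$ and $r=\mu/2$.
Lemma~\ref{lem_crit} gives an error $\ll(M/n)^{\mu/2}\|G\|_p$.

For $f\in B^r_{p,\theta}$ we apply the triangle inequality in $L_{p/2}$ and then H\"older's inequality, first
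in $\bk$ and then in $j$:
$$
\|G\|_p\le\Bigl(\sum_j\|G_j\|_p^p\Bigr)^{1/p}
\le\Bigl(\sum_j\Bigl(\sum_{|\bk|=j}a_\bk^2\Bigr)^{p/2}\Bigr)^{1/p}
\ll\Lambda^{(\frac12-\frac1\theta)_+}m^{(\frac1p-\frac1\theta)_+}.
$$
For $f\in F^r_{p,\theta}$ we apply H\"older's inequality pointwise. This gives
$\|G\|_p\ll M^{(1/2-1/\theta)_+}$ if $p=2$, and $\|G\|_p\ll\Lambda^{(1/2-1/\theta)_+}$ if $p>2$.

\smallskip
\emph{2. The case $r<r_*$.} By~(\ref{emb}) we may replace $p$ by any exponent in $(\max(p,2),\sigma)$. This sends a
Lizorkin--Triebel class into a Besov class whose index $\theta$ is the original $p$, which is less than $\sigma$. So it
is enough to consider $f\in B^r_{p,\theta}$ with $2<p<\sigma$. Since $p<\sigma$, we can fix $u\in(p,q)$ so close to $q$
that $\kappa>\mu$ in Lemma~\ref{lem_split}.

Let $\zeta>0$ be a parameter, and put
$$
\gamma:=\sigma(1/2-1/q),\qquad z_j:=(2^{j/q}\zeta)^{1/\gamma}.
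$$
Thus $(z_j)$ is a geometric progression with a fixed ratio greater than one. Apply Lemma~\ref{lem_split} to each
nonzero block, with $t=t_\bk:=(z_{|\bk|}/a_\bk)^\gamma$. We have
$$
[f_\bk]_p=2^{|\bk|(1-\mu)/q}a_\bk,\qquad2^{|\bk|/q}=t_\bk a_\bk^\gamma/\zeta,
$$
and also $1+\gamma(1-\mu)=\sigma/2$, $1-\gamma\mu=\sigma/q$. Therefore
$$
2^{|\bk|/2}\|f'_\bk\|_2\le\zeta^{\mu-1}\omega_\bk a_\bk^{\sigma/2},\qquad
2^{|\bk|(1/u-1/q)}\|f''_\bk\|_u\ll\zeta^\mu\omega_\bk a_\bk^{\sigma/q},
$$
where
$$
\omega_\bk:=t_\bk^{-\mu}\min(t_\bk,1)^\kappa\le\min(t_\bk,1/t_\bk)^c\le1,\qquad c:=\min(\mu,\kappa-\mu)>0.
$$
Let $s_j:=\sum_{|\bk|=j}\omega_\bk a_\bk^\sigma$. Suppose that there are numbers $U$, $Y$, independent of $\zeta$, and
weights $w_j\in(0,1]$, which may depend on $\zeta$ but not on $f$, such that
\begin{equation}\label{weights}
\Lambda\sum_jw_j\ll U,\qquad\sum_js_j/w_j\ll Y\quad\mbox{for all $f\in B^r_{p,\theta}$}.
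\end{equation}
Apply Lemma~\ref{lem_ell} with $w_\bk=w_{|\bk|}$ to $\sum Q_\bk f'_\bk$, and apply~(\ref{syn2}) to $\sum Q_\bk f''_\bk$.
With the choice $\zeta=(U/n)^{1/2}Y^{1/2-1/q}$ we obtain
\begin{equation}\label{up}
d_n\ll(U/n)^{1/2}\zeta^{\mu-1}Y^{1/2}+\zeta^\mu Y^{1/q}=2(U/n)^{\mu/2}Y^{1/\sigma}.
\end{equation}

We now construct the weights. Fix $0<\lambda<\min(c\gamma,1)$; if $\theta\ne\sigma$, let also $\lambda<|\theta-\sigma|$.
We have $\omega_\bk\le(a_\bk/z_{|\bk|})^{\pm\lambda}$ for both signs. Since $\|(a_\bk)\|_{\ell_\theta}\le1$, it follows that
\begin{equation}\label{sj}
s_j\le z_j^{\mp\lambda}\sum_{|\bk|=j}a_\bk^{\sigma\pm\lambda}\ll z_j^{\mp\lambda}\Lambda^{(1-(\sigma\pm\lambda)/\theta)_+}.
\end{equation}

If $\theta<\sigma$, put $w_j=\min(z_j,1/z_j)^{\lambda/2}$. Then $\sum w_j\ll1$, and $s_j\ll w_j^2$ by~(\ref{sj}).
So~(\ref{weights}) holds with $U=\Lambda$, $Y=1$.

If $\theta>\sigma$, put $y_j=z_j\Lambda^{1/\theta}$ and $w_j=\min(y_j,1/y_j)^{\lambda/2}$. Then $\sum w_j\ll1$, and
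$s_j\ll\Lambda^{1-\sigma/\theta}w_j^2$ by~(\ref{sj}). So~(\ref{weights}) holds with $U=\Lambda$, $Y=\Lambda^{1-\sigma/\theta}$.

If $\theta=\sigma$, put $w_j=\min(1,1/z_j,z_j\Lambda^{1/\sigma})^{\lambda/2}$. We have $w_j=1$ exactly when
$\Lambda^{-1/\sigma}\le z_j\le1$. There are $\ll\log2\Lambda$ such layers, and over them
$\sum s_j\le\sum a_\bk^\sigma\le1$. Over the remaining layers $\sum w_j\ll1$, and $s_j\ll w_j^2$ by~(\ref{sj}).
So~(\ref{weights}) holds with $U=\Lambda\log2\Lambda$, $Y=1$.

In all three cases~(\ref{up}) is the required bound.

\smallskip
\emph{3. The case $r>r_*$.} By~(\ref{emb}) we may assume that $p\ge2$. Choose $j_0$ with $2^{j_0}\asymp n/\Lambda$. The layers
$j\le j_0$ lie in a space of dimension $\ll n$. To each layer $j\in J$, $j>j_0$, apply Lemma~\ref{lem_crit} with
dimension $n_j=\lceil n2^{-\lambda(j-j_0)}\rceil$, where $0<\lambda<(r-r_*)/r_*$. The total dimension is $\ll n$, and the total
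error is
$$
\ll\sum_{j>j_0}(\Lambda/n_j)^{r_*}2^{-j(r-r_*)}\Lambda^{(\frac12-\frac1\theta)_+}
\ll(\Lambda/n)^r\Lambda^{(\frac12-\frac1\theta)_+}.
$$
Replacing $n$ by a small multiple of $n$ completes the proof.
\end{proof}

\begin{proof}[Proof of the Corollary]
Consider first the isotropic Besov and Lizorkin--Triebel classes on $\T^d$. Let the index run only through the
diagonal, $\bk=(k,\ldots,k)$, so that $|\bk|=dk$. Redefine $A_\bk$ as the multiplier with symbol
$\prod_i\eta(2^{-k}\xi_i)-\prod_i\eta(2^{1-k}\xi_i)$, the second product being omitted for $k=0$. Let $\delta_\bk$ project onto
$\lfloor2^{k-1}\rfloor\le\max_i|\xi_i|<2^k$, and put $Q_\bk=\delta_\bk+\delta_{\bk+(1,\ldots,1)}$.

The formulas of the Introduction now define the isotropic norms of smoothness $dr$. Theorem A becomes its
classical isotropic version (see~\cite{ST}). The projector $Q_\bk$ has rank $\ll2^{|\bk|}$ and fixes $f_\bk$, and a
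polynomial with spectrum in $I_\bk$ is still a single block. The argument for $r=r_*$ used nothing else about the blocks,
apart from their number. Only layers with $d\mid j$ are now present, and each has one block. So that argument
applies with $\Lambda=1$ and $M=m$, and gives the first two formulas on the torus.

The passage to $\Omega$ is standard. For the upper bound, extend a function to $\R^d$, multiply it by a smooth cutoff
and periodize it with a large period. For the lower bound, restrict to $\Omega$ the functions that are periodic
with respect to a small cube inside $\Omega$. Both operations are bounded in the norms in question.

For $p>1$ the Sobolev space is $\mathcal F^{dr}_{p,2}(\Omega)$. For $p=1$, $d\ge2$ we use
$$
\mathcal B^d_{1,1}(\Omega)\hookrightarrow\mathcal W^d_1(\Omega)\hookrightarrow\mathcal W^{d-1}_{d/(d-1)}(\Omega).
$$
Both outer spaces have critical smoothness, and the widths of their unit balls have order $(\log n/n)^{1/2}$.
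\end{proof}

\section{Future work}

We have not determined how the constants depend on $q$. Lemma~\ref{lem_ell} carries a Gaussian factor $\sqrt q$
that has no counterpart in Theorem~\ref{th_trace}. We do not know whether this factor is necessary for $W^1_1[0,1]$;
the question is close to the approximate rank problems in~\cite{KMR}.

The approximants in Lemma~\ref{lem_crit} for $p>2$, and those for small smoothness, depend on $f$ nonlinearly. It
is natural to ask whether the linear widths of mixed Besov classes also contain an iterated logarithm.

\end{document}
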